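\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Modulus of continuity for operator scaling stable fields]
{A short proof of the modulus of continuity for harmonizable operator scaling
stable random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierm\'e and Lacaux proved that a harmonizable operator scaling $\al$-stable
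random field, with $\al\in(0,2)$, has modulus of continuity
$\tau_E|\log\tau_E|^{1/\al+1/2+\eps}$, where $\tau_E$ is the radial part
associated with the scaling matrix $E$. We give a short and elementary proof of
this theorem. It consists of one maximal inequality for finitely many stable
integrals, applied along the lattices $2^{-jE}\dZ^d$, and uses no series
representation. The same argument lowers the power of the logarithm to
$1/\al+\eps$, and this power cannot be replaced by $1/\al$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the sample paths of the harmonizable operator scaling stable
random fields of Bierm\'e, Meerschaert and Scheffler~\cite{BMS}. Such a field
$(X_\al(x))_{x\in\rd}$ is symmetric $\al$-stable, has stationary increments and
satisfies
\[
\{X_\al(c^Ex)\,;\,x\in\rd\}\stackrel{(fdd)}{=}\{cX_\al(x)\,;\,x\in\rd\},
\qquad c>0,
\]
where $E$ is a real $d\times d$ matrix and $c^E=\exp(E\log c)$. Its regularity
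may depend on the direction. It is therefore measured with the radial part
$\tau_E$ of the polar coordinates attached to $E$, rather than with the
Euclidean norm.

The main result of Bierm\'e and Lacaux~\cite[Theorem 5.1]{BL09} is the
following. For $\al\in(0,2)$ and a compact set $K\subset\rd$, there is a
modification $X_\al^*$ of $X_\al$ on $K$ such that, for every $\eps>0$,
\begin{equation}\label{BL}
\lim_{\delta\downarrow0}\ \sup_{\substack{x,y\in K\\0<\|x-y\|\le\delta}}
\frac{|X_\al^*(x)-X_\al^*(y)|}
{\tau_E(x-y)\,|\log\tau_E(x-y)|^{1/\al+1/2+\eps}}=0\quad\text{a.s.}
\end{equation}
Their proof extends the one given by K\^ono and Maejima~\cite{KM} for $d=1$. The
field is expanded as a conditionally Gaussian LePage series with a suitably
chosen density of frequencies, and the conditional variance is estimated. A
Gaussian chaining is then run on nets built from the Jordan decomposition
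of~$E$. The method was later developed for conditionally sub-Gaussian series
in~\cite{BL15}. Xiao~\cite{Xiao} obtained moduli of continuity for harmonizable
stable fields by estimating low order moments of the largest increment between
two consecutive nets, see also~\cite{PRX}. Ayache and Boutard~\cite{AB} used
wavelet series. For the harmonizable fractional stable motion, that is for
$d=1$, Ayache and Xiao~\cite{AX} discovered that the critical power of the
logarithm is $1/\al$. Their proof applies Abel transforms to the LePage series
of the wavelet coefficients, and they indicate that it can be extended to other
harmonizable fields.

We prove~\eqref{BL} directly from the definition of the stable integral. We need
no LePage or wavelet series, no Gaussian regularity theorem, no Jordan
decomposition and no quasi-triangle inequality for $\tau_E$. Besides the
Borel--Cantelli lemma, the probabilistic inputs are the tail of a single stable
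variable and Hoeffding's inequality for random signs. At no extra cost, the
proof gives the power $1/\al+\eps$ in place of $1/\al+1/2+\eps$, for every $E$
and every field of the class. To our knowledge this bound has not been proved
before in this generality.

The first tool is an envelope. All increments of $X_\al$ at scale $2^{-j}$ are
integrals of kernels dominated by a single function, whose $L^\al$ norm is a
constant times $2^{-j}$. The second tool is a maximal inequality for integrals
with a common envelope. Each integral is a sum of independent symmetric terms.
The large terms are few, and they are bounded for all the integrals at once, so
that they need no union bound. The small terms have a sub-Gaussian sum, for
which a union bound is cheap. At scale $2^{-j}$ the two parts cost about
$j^{1/\al}$ and $j^{1/2}$. These costs are added, whereas in~\eqref{BL} they are
multiplied.

The ingredients have a history. Chaining through the largest increment at each
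level is the scheme of~\cite{Xiao}, where it is traced back to K\^ono and
Maejima. The $L^\al$ norm of the envelope is the usual measure of the size of
stable maxima, see~\cite{Sam}. Conditioning a stable process so that it becomes
sub-Gaussian is a device of Marcus and Pisier~\cite{MP}. Separating large and
small terms is classical, see~\cite{MS} for sums of random signs and~\cite{HM}
for stable vectors. What we contribute is the elementary form of
Proposition~\ref{max} and the proof built on it.

Section~\ref{HR} defines the fields. The envelope is constructed in
Section~\ref{PC} and the maximal inequality is proved in Section~\ref{MI}.
Section~\ref{MC} contains the main theorem and its proof. The optimality of the
exponent, which that proof does not use, is established in the Appendix.

\section{Harmonizable representation}\label{HR}

Throughout, $\al\in(0,2)$. We write $\|\cdot\|$ for the Euclidean norm and for
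the associated matrix norm, and $\|g\|_\al=(\int_\rd|g|^\al)^{1/\al}$.

Let $W_\al$ be a complex isotropic $\al$-stable random measure on $\rd$ with
Lebesgue control measure. For a complex valued $g\in L^\al(\rd)$, set
\[
I(g)=\Re\int_\rd g(\xi)\,W_\al(d\xi).
\]
We use the following basic facts, see \cite[Chapter 6]{ST}. If
$B_1,\dots,B_n$ are disjoint Borel sets of finite measure, the variables
$W_\al(B_k)$ are independent and symmetric, and
$I(\sum_kc_k\un_{B_k})=\sum_k\Re(c_kW_\al(B_k))$. The map $I$ is real linear and
$\dE e^{iI(g)}=\exp(-\kappa\|g\|_\al^\al)$ for a constant $\kappa>0$. In
particular, convergence in $L^\al$ of the kernels implies convergence in
probability of the integrals.

If $Y$ is a non-zero real symmetric $\al$-stable variable, then
$s^\al\dP(|Y|>s)$ has a finite positive limit as $s\to\infty$
\cite[Property 1.2.15]{ST}. Applied to the real and imaginary parts of
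$W_\al(B)$, which have the law of $\Leb(B)^{1/\al}I(\un_{[0,1]^d})$, this gives
a constant $c_\al$ such that
\begin{equation}\label{tail}
\dP(|W_\al(B)|>s)\le c_\al\Leb(B)\,s^{-\al},\qquad s>0.
\end{equation}

Let $E$ be a real $d\times d$ matrix whose eigenvalues all have real part larger
than $1$, and let $q=\operatorname{trace}(E)$. Let $\psi:\rd\to[0,\infty)$ be
continuous, positive outside the origin, and such that
$\psi(c^{E^t}\xi)=c\,\psi(\xi)$ for all $c>0$ and $\xi\in\rd$.

\begin{defi}[\cite{BMS}]
The harmonizable operator scaling stable random field associated with $E$ and
$\psi$ is
\[
X_\al(x)=I(f(x,\cdot)),\quad x\in\rd,\qquad\text{where}\quad
f(x,\xi)=\bigl(e^{i\langle x,\xi\rangle}-1\bigr)\psi(\xi)^{-1-q/\al}.
\]
\end{defi}

\section{Polar coordinates}\label{PC}

Every $x\ne0$ has a unique decomposition $x=\tau_E(x)^E\ell_E(x)$, where
$\tau_E(x)>0$ and $\ell_E(x)$ lies in a fixed compact set
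$S_E\subset\rd\setminus\{0\}$, see \cite[Chapter 6]{MSbook}. With $\tau_E(0)=0$,
the function $\tau_E$ is continuous, tends to infinity at infinity, and
satisfies $\tau_E(c^Ex)=c\,\tau_E(x)$. We need nothing more about it. Note that
$\psi\ge(\min_{S_{E^t}}\psi)\,\tau_{E^t}$, so $\psi$ also tends to infinity at
infinity.

Set $A=2^E$. Then
\[
\tau_E(Ax)=2\tau_E(x),\qquad\psi(A^t\xi)=2\psi(\xi),\qquad\det A=2^q.
\]

\begin{lemma}\label{env}
For every $R>0$, there are a finite constant $\si>0$ and functions $F_j$,
$j\ge0$, with $\|F_j\|_\al=\si2^{-j}$, such that
\[
|f(u,\cdot)-f(v,\cdot)|\le F_j\qquad\text{whenever }\|A^j(u-v)\|\le R.
\]
\end{lemma}

\begin{proof}
Since $\langle u-v,\xi\rangle=\langle A^j(u-v),(A^t)^{-j}\xi\rangle$, the
inequality holds with
\[
F_j(\xi)=\min\bigl(2,R\|(A^t)^{-j}\xi\|\bigr)\,\psi(\xi)^{-1-q/\al}.
\]
The change of variables $\xi=(A^t)^j\eta$ gives
$\|F_j\|_\al=2^{-j}\|F_0\|_\al$. It remains to see that $\si=\|F_0\|_\al$ is
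finite. The shells $\Sigma_k=\{2^k\le\psi<2^{k+1}\}=(A^t)^k\Sigma_0$, $k\in\dZ$,
partition $\rd\setminus\{0\}$, and $\Sigma_0$ is bounded. The same change of
variables gives
\[
\int_{\Sigma_k}F_0^\al
=2^{-k\al}\int_{\Sigma_0}\min\bigl(2,R\|(A^t)^k\eta\|\bigr)^\al
\psi(\eta)^{-\al-q}\,d\eta
\le C\min\bigl(2^{-k},\|(A/2)^k\|\bigr)^\al,
\]
with $C$ independent of $k$. The right-hand side decays geometrically as
$k\to+\infty$. It also does as $k\to-\infty$, because all eigenvalues of $A/2$
have modulus larger than $1$.
\end{proof}

\section{A maximal inequality}\label{MI}

Recall Hoeffding's inequality~\cite{Hoe}: if $\theta_1,\dots,\theta_n$ are
independent uniform signs and $a_1,\dots,a_n$ are real numbers with
$\sum_ka_k^2\le V$, where $V>0$, then
$\dP(|\sum_k\theta_ka_k|>s)\le2e^{-s^2/(2V)}$ for all $s>0$. The point of the
next statement is that the number $N$ of integrals does not appear in the heavy
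tailed term.

\begin{prop}\label{max}
There is a constant $C_\al$ with the following property. Let $g_1,\dots,g_N$ be
measurable functions with $|g_i|\le F$ for all $i$, where
$0<\|F\|_\al<\infty$. Then, for every $t\ge e$,
\[
\dP\Bigl(\max_{i\le N}|I(g_i)|>4\|F\|_\al\,t\log t\Bigr)
\le C_\al t^{-\al}+2Ne^{-t^2}.
\]
\end{prop}

\begin{proof}
By linearity, assume $\|F\|_\al=1$. Each $g_i$ is a limit in $L^\al$ of simple
functions dominated by $F$, and an upper bound on $\dP(Y>s)$ is preserved under
limits in probability. So we may assume that $g_i=\sum_{k=1}^nc_{ik}\un_{B_k}$,
with disjoint sets $B_k$ of finite measure. Set
\[
b_k=\max_{i\le N}|c_{ik}|,\qquad Z_k=b_k|W_\al(B_k)|,\qquad
D=\sum_{k=1}^n\min(Z_k^2,1).
\]
The $Z_k$ are independent. Since $\sum_kb_k^\al\Leb(B_k)\le\|F\|_\al^\al=1$,
inequality~\eqref{tail} yields
\[
\sum_k\dP(Z_k>s)\le c_\al s^{-\al},\qquad\text{and thus}\qquad
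\dE D=\int_0^12s\sum_k\dP(Z_k>s)\,ds\le\frac{2c_\al}{2-\al}.
\]
As $e^y\le1+2y$ on $[0,1]$, independence gives
$\dE e^D\le\prod_k(1+2\dE\min(Z_k^2,1))\le e^{2\dE D}$. By Markov's inequality
and a union bound, the event
\[
G=\Bigl\{D\le2\log t\ \text{ and }\ \max_kZ_k\le t\Bigr\}
\]
satisfies $\dP(G^c)\le e^{2\dE D}t^{-2}+c_\al t^{-\al}\le C_\al t^{-\al}$.

Let $a_{ik}=\Re(c_{ik}W_\al(B_k))$, so that $|a_{ik}|\le Z_k$. Let $\theta_k$ be
independent uniform signs, independent of $W_\al$. The $W_\al(B_k)$ are
independent and symmetric, so the vector $(I(g_i))_{i\le N}$ has the same law as
$(S_i+S_i')_{i\le N}$, where
\[
S_i=\sum_{k\,:\,Z_k>1}\theta_ka_{ik},\qquad
S_i'=\sum_{k\,:\,Z_k\le1}\theta_ka_{ik}.
\]
The variable $D$ controls both sums. First, $S_i$ has at most $D$ terms, so on
$G$ we have $|S_i|\le2t\log t$ for every $i$. Second,
$\sum_{k:Z_k\le1}a_{ik}^2\le D$, so on $G$ Hoeffding's inequality gives
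\[
\dP\bigl(|S_i'|>2t\log t\bigm|W_\al\bigr)\le2e^{-t^2\log t}\le2e^{-t^2}.
\]
Summing this last bound over $i$ and adding $\dP(G^c)$ completes the proof.
\end{proof}

\section{Modulus of continuity}\label{MC}

We can now state the main theorem. It contains~\eqref{BL}, which is obtained on
replacing $\eps$ by $1/2+\eps$.

\begin{theorem}\label{main}
Let $\al\in(0,2)$. There is a modification $X_\al^*$ of $X_\al$ on $\rd$ such
that, almost surely, for every compact set $K\subset\rd$ and every $\eps>0$,
\begin{equation}\label{modulus}
\lim_{\delta\downarrow0}\ \sup_{\substack{x,y\in K\\0<\|x-y\|\le\delta}}
\frac{|X_\al^*(x)-X_\al^*(y)|}{\tau_E(x-y)\,|\log\tau_E(x-y)|^{1/\al+\eps}}=0.
\end{equation}
\end{theorem}

\begin{proof}
For $j\ge1$ and $x\in\rd$, let $\pi_jx=A^{-j}\lfloor A^jx\rfloor$, the integer
part being taken in each coordinate. Thus
\begin{equation}\label{round}
\|A^j(x-\pi_jx)\|\le\sqrt d.
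\end{equation}
Define $X_\al^*(x)=\lim_jX_\al(\pi_jx)$ when this limit exists and is finite,
and $X_\al^*(x)=0$ otherwise. This definition involves neither $K$ nor $\eps$.
Since countably many choices of $K$ and $\eps$ suffice, we fix a closed ball $K$
centered at the origin and a number $\eps>0$.

\medskip
{\bf Step 1.} We bound the increments at scale $2^{-j}$. Let
\[
P_j=\bigl\{(\pi_jx,\pi_{j+1}y)\,:\,x,y\in K,\ \tau_E(x-y)\le2^{-j}\bigr\},
\qquad M_j=\max_{(u,v)\in P_j}|X_\al(u)-X_\al(v)|.
\]
For $x\in K$, the point $A^j\pi_jx$ belongs to $\dZ^d$ and has norm at most
$\|A\|^j\|x\|+\sqrt d$. Hence $\operatorname{card}P_j\le e^{Lj}$ for some
constant $L$. If $(u,v)=(\pi_jx,\pi_{j+1}y)$ is a pair as above, then
$\tau_E(A^j(x-y))\le1$, and \eqref{round} gives
\[
\|A^j(u-v)\|\le R:=\sqrt d+\sup_{\tau_E(z)\le1}\|z\|+\|A^{-1}\|\sqrt d.
\]
By Lemma~\ref{env}, the kernels $f(u,\cdot)-f(v,\cdot)$, $(u,v)\in P_j$, have a
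common envelope $F_j$ with $\|F_j\|_\al=\si2^{-j}$. We apply
Proposition~\ref{max} with $t=j^\ga$, where $\ga=1/\al+\eps/2$. For large $j$,
\[
\dP\bigl(M_j>4\si\ga\,2^{-j}j^\ga\log j\bigr)
\le C_\al j^{-\al\ga}+2\exp\bigl(Lj-j^{2\ga}\bigr).
\]
This is summable in $j$, because $2\ga>\al\ga>1$. By the Borel--Cantelli lemma,
almost surely $M_j=O(2^{-j}j^\ga\log j)$, and therefore
\begin{equation}\label{sum}
\sum_{k\ge j}M_k=o\bigl(2^{-j}j^{1/\al+\eps}\bigr)\qquad\text{as }j\to\infty.
\end{equation}

\medskip
{\bf Step 2.} We work on the event where \eqref{sum} holds. For $x\in K$, the
pair $(\pi_kx,\pi_{k+1}x)$ belongs to $P_k$ for every $k$. So $X_\al(\pi_jx)$
converges, and $|X_\al^*(x)-X_\al(\pi_jx)|\le\sum_{k\ge j}M_k$. Now let
$x,y\in K$ and $j\ge1$ satisfy $2^{-j-1}<\tau_E(x-y)\le2^{-j}$. Passing through
the pair $(\pi_jx,\pi_{j+1}y)\in P_j$, we get
\[
|X_\al^*(x)-X_\al^*(y)|\le\sum_{k\ge j}M_k+M_j+\sum_{k\ge j+1}M_k
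=2\sum_{k\ge j}M_k.
\]
The denominator in \eqref{modulus} is at least
$2^{-j-1}(j\log2)^{1/\al+\eps}$. Moreover, $j\to\infty$ as $\|x-y\|\to0$, since
$\tau_E$ is continuous and vanishes at $0$. Hence \eqref{modulus} follows
from~\eqref{sum}.

Finally, fix $x\in K$. By \eqref{round} and Lemma~\ref{env},
$\|f(\pi_jx,\cdot)-f(x,\cdot)\|_\al\le\si2^{-j}$, so $X_\al(\pi_jx)$ tends to
$X_\al(x)$ in probability. It also tends to $X_\al^*(x)$ almost surely. Thus
$X_\al^*$ is a modification of $X_\al$.
\end{proof}

The next proposition shows that the power of the logarithm is the right one. For
$d=1$, the optimality of $1/\al$ is established in~\cite{AX}.

\begin{prop}\label{opt}
Let $z\ne0$ and $x_j=A^{-j}z$. Then
\[
\dP\Bigl(\sup_{j\ge1}\,2^jj^{-1/\al}|X_\al(x_j)|=\infty\Bigr)\ge\frac12.
\]
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\begin{rem}
We have $X_\al(0)=0$, $x_j\to0$ and $\tau_E(x_j)=2^{-j}\tau_E(z)$. So, if $K$ is
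a neighborhood of the origin, no modification of $X_\al$
satisfies~\eqref{modulus} almost surely with $\eps=0$.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{opt}]
We use L\'evy's reflection argument. With the shells $\Sigma_j$ from the proof
of Lemma~\ref{env}, write
\[
2^jj^{-1/\al}X_\al(x_j)=V_j+V_j',\qquad
V_j=2^jj^{-1/\al}I\bigl(f(x_j,\cdot)\un_{\Sigma_j}\bigr).
\]
The shells are disjoint, so the $V_j$ are independent. The change of variables
$\xi=(A^t)^j\eta$ gives
\[
2^j\|f(x_j,\cdot)\un_{\Sigma_j}\|_\al=\|f(z,\cdot)\un_{\Sigma_0}\|_\al>0.
\]
Hence $V_j$ has the law of $j^{-1/\al}V_1$, and $V_1$ is a non-zero symmetric
$\al$-stable variable. Fix $s>0$. Then $j\,\dP(|V_j|>s)$ has a positive limit,
so $\sum_j\dP(|V_j|>s)=\infty$. By the second Borel--Cantelli lemma,
$J=\min\{j:|V_j|>s\}$ is almost surely finite.

The variable $V_j$ is symmetric. It is independent of
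$(V_1,\dots,V_{j-1},V_j')$, whose kernels vanish on $\Sigma_j$. Therefore the
events
\[
\{J=j,\ |V_j+V_j'|>s\}\qquad\text{and}\qquad\{J=j,\ |-V_j+V_j'|>s\}
\]
have the same probability. Their union is $\{J=j\}$, so each has probability at
least $\dP(J=j)/2$. Summing over $j$ gives $\dP(\sup_j|V_j+V_j'|>s)\ge1/2$, and
it remains to let $s\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
A.~Ayache and G.~Boutard.
Stationary increments harmonizable stable fields: upper estimates on path
behaviour.
{\em J. Theoret. Probab.}, 30:1369--1423, 2017.

\bibitem{AX}
A.~Ayache and Y.~Xiao.
An optimal uniform modulus of continuity for harmonizable fractional stable
motion.
arXiv:2310.04518, 2023.

\bibitem{BL09}
H.~Bierm\'e and C.~Lacaux.
H\"older regularity for operator scaling stable random fields.
{\em Stochastic Process. Appl.}, 119:2222--2248, 2009.
Numbering refers to the 2007 preprint, arXiv:math/0702050.

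\bibitem{BL15}
H.~Bierm\'e and C.~Lacaux.
Modulus of continuity of some conditionally sub-Gaussian fields, application to
stable random fields.
{\em Bernoulli}, 21:1719--1759, 2015.

\bibitem{BMS}
H.~Bierm\'e, M.~M. Meerschaert and H.-P. Scheffler.
Operator scaling stable random fields.
{\em Stochastic Process. Appl.}, 117:312--332, 2007.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HM}
C.~Houdr\'e and P.~Marchal.
On the concentration of measure phenomenon for stable and related random
vectors.
{\em Ann. Probab.}, 32:1496--1508, 2004.

\bibitem{KM}
N.~K\^ono and M.~Maejima.
H\"older continuity of sample paths of some self-similar stable processes.
{\em Tokyo J. Math.}, 14:93--100, 1991.

\bibitem{MP}
M.~B. Marcus and G.~Pisier.
Characterizations of almost surely continuous $p$-stable random Fourier series
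and strongly stationary processes.
{\em Acta Math.}, 152:245--301, 1984.

\bibitem{MSbook}
M.~M. Meerschaert and H.-P. Scheffler.
{\em Limit Distributions for Sums of Independent Random Vectors}.
Wiley, New York, 2001.

\bibitem{MS}
S.~J. Montgomery-Smith.
The distribution of Rademacher sums.
{\em Proc. Amer. Math. Soc.}, 109:517--522, 1990.

\bibitem{PRX}
S.~Panigrahi, P.~Roy and Y.~Xiao.
Maximal moments and uniform modulus of continuity for stable random fields.
arXiv:1709.07135, 2017.

\bibitem{Sam}
G.~Samorodnitsky.
Extreme value theory, ergodic theory and the boundary between short memory and
long memory for stationary stable processes.
{\em Ann. Probab.}, 32:1438--1468, 2004.

\bibitem{ST}
G.~Samorodnitsky and M.~S. Taqqu.
{\em Stable Non-Gaussian Random Processes}.
Chapman \& Hall, New York, 1994.

\bibitem{Xiao}
Y.~Xiao.
Uniform modulus of continuity of random fields.
{\em Monatsh. Math.}, 159:163--184, 2010.

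\end{thebibliography}

\end{document}
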